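# Constraining Spatial Curvature and the Transition Redshift of the Generalized Chaplygin Gas in Non-Minimally Coupled $f(Q)$ Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $f(Q)$ gravity the affine connection is an independent field, and a homogeneous, isotropic universe admits four families of connections. The generalized Chaplygin gas coupled non-minimally to $Q$ has been fitted to data on only one of them, with zero spatial curvature. In this work we treat all four analytically, for $f_1=\alpha Q+\beta Q^m$ with $1<m<3$ and matter coupling $f_2=Q$. A conserved charge of the connection links the present curvature to the radiation era. Consider a closed universe of the quadratic model, with positive couplings and a curvature radius above a kiloparsec. If its Hubble rate is within a factor of two of the fitted law during nucleosynthesis and the matter era, then $|\Omega_k|<3\times10^{-13}$. We prove that the scaling of this bound with redshift is optimal. The same assumptions exclude the second flat connection. Open universes escape the bound: we give an exact family whose transition redshift is independent of the curvature. Finally, for the standard flat connection, DESI DR2 distances confine the transition redshift to $0.51<z_t<0.934$ at $\Delta\chi^2=9$, with no prior distribution on the parameters. They exclude the published quasar value $z_t=0.240$ at $\Delta\chi^2>50$.

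## 1 Introduction

Supernova distances show that the cosmic expansion is speeding up [1, 2]. A cosmological constant describes this well, but its small value is unexplained, which has encouraged the study of new fluids and new laws of gravity. The generalized Chaplygin gas (GCG) [3, 4] is such a fluid: it acts as dust at high density and as vacuum energy at low density. On the gravitational side, $f(Q)$ theory [5] builds the action from the non-metricity of a flat, torsion-free connection. A direct coupling of $Q$ to matter was introduced in [6].

Aggarwal, Pourmand, Shojai and Parthasarathy [7] combined these ideas, taking $f_1=\alpha Q+\beta Q^2$ and $f_2=Q$. They found transition redshifts $z_t=0.607$ from $H(z)$ data and $z_t=0.240$ from quasars (printed as $0.204$ in their abstract). Their quasar calibration favored a closed universe at $2.35\sigma$, but the model was fitted in flat space. In [8], the same authors added radiation, took a power law for $f_1$, and obtained $z_t=0.620^{+0.018}_{-0.017}$ for the GCG from a joint fit. Both papers assume zero curvature and $Q=6H^2$.

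The latter assumption selects one of four families of connections [9, 10, 11]. For minimally coupled matter, reduced actions were given in [12], curved models were studied in [13], and the stability of the flat families was examined in [14]. The conserved charges of the flat families appear in [15]. Jensko [16] showed that if the connection equation is required to hold for every $f$, open universes survive and closed ones do not. That argument does not apply to a fixed $f$, for which closed solutions do exist. A different matter coupling was fitted with a non-coincident connection in [17]. We are not aware of an earlier bound on curvature derived from the dynamics of the connection.

In this work we remove both assumptions of [7, 8] and obtain four results.

1. A closed universe that follows the expansion law of the model must be extremely close to flat, and the second flat connection cannot follow this law at all. For the fits of [7] the bound is $|\Omega_k|<3\times10^{-13}$. For comparison, DESI and CMB data give $\Omega_k=0.0023\pm0.0011$ within $\Lambda$CDM [18].
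2. The bound is optimal up to a constant. In the quadratic model, the largest curvature compatible with this law back to redshift $z_*$ is of order $(1+z_*)^{-3}$.
3. There is an exact open solution for every $0<\Omega_k<1$, with the same $z_t$ as the flat one.
4. On the connection used in [7], the transition redshift obeys inequalities that hold for all parameter values. With DESI data they settle the disagreement between the two fits of [7] against the quasar value.

Sec. 2 states the action and Sec. 3 derives the cosmological equations. Sec. 4 describes the observational input and our main estimate. The first three results are derived in Sec. 5, the transition redshift is treated in Sec. 6, and Sec. 7 concludes.

## 2 $f(Q)$ Model

With $8\pi G=c=1$, the action is [6, 7]

$$S=\int d^4x\sqrt{-g}\left[\tfrac12f_1(Q)+f_2(Q)\mathcal L_m\right],\qquad Q=g^{\mu\nu}\left(L^\lambda{}_{\sigma\lambda}L^\sigma{}_{\mu\nu}-L^\lambda{}_{\sigma\mu}L^\sigma{}_{\nu\lambda}\right).\tag{2.1}$$

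Here $L^\lambda{}_{\mu\nu}$ is the difference between the affine and Levi-Civita connections. We take

$$f_1=\alpha Q+\beta Q^m,\qquad f_2=Q,\qquad \mathcal L_m=-\rho,\qquad \beta>0,\quad 1<m<3.\tag{2.2}$$

The model of [7] has $m=2$, and $\alpha=0$ gives the power laws of [8]. It is convenient to define

$$r=2\rho-\alpha,\qquad \phi=r-m\beta Q^{m-1},\qquad V=\frac{m-1}{2}\beta Q^m=\frac{m-1}{2m}Q(r-\phi).\tag{2.3}$$

The Lagrangian then equals $-\phi Q/2-V$, and its derivative with respect to $Q$ is $-\phi/2$. In this sign convention general relativity has Lagrangian $-Q/2$, so $\phi$ is the effective squared Planck mass.

We call a solution *admissible* if it is smooth and expanding, with $\phi>0$ and $f_2=Q>0$. These inequalities give gravitons and matter their usual signs in the action. By Eq. (2.3), they imply

$$0<\phi<r.\tag{2.4}$$

## 3 FLRW universe

Let $ds^2=-N^2dt^2+a^2h_{ij}dx^idx^j$, where $h_{ij}$ has constant curvature $k$. We set $a=1/(1+z)$, so that $\Omega_k=-k/H_0^2$. A torsion-free connection with the same symmetries consists of the Christoffel symbols of $h_{ij}$ together with

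$$\Gamma^t{}_{tt}=\gamma_1,\qquad \Gamma^t{}_{ij}=\gamma_2h_{ij},\qquad \Gamma^i{}_{tj}=\gamma_3\delta^i_j .$$

It is flat precisely when [9, 10, 11]

$$\gamma_2\gamma_3=-k,\qquad \dot\gamma_2=\gamma_2(\gamma_3-\gamma_1),\qquad \dot\gamma_3=\gamma_3(\gamma_1-\gamma_3).\tag{3.1}$$

Put $\ell_1=\dot N/N-\gamma_1$, $\ell_2=a\dot a/N^2-\gamma_2$ and $\ell_3=\dot a/a-\gamma_3$. Eqs. (2.1) and (3.1) give

$$Q=\frac{3\ell_3(\ell_3-\ell_1)}{N^2}+\frac{3\ell_2(\ell_1+\ell_3)}{a^2}=\frac{6\dot a^2}{N^2a^2}-\frac{6k}{a^2}-\frac{3}{Na^3}\frac{d}{dt}\left(\frac{a^3\gamma_3}{N}+Na\gamma_2\right).$$

Particle numbers are conserved, so $\rho$ depends only on $a$, and $a\,d\rho/da=-3(\rho+p)$. The variation of the action per unit comoving volume is

$$\delta S=-\int dt\left[\tfrac12\phi\,\delta(Na^3Q)+V\delta(Na^3)+Na^3Q\,\delta\rho\right].$$

We vary $N$ and $a$, set $N=1$, and write $\gamma=\gamma_3$ and $\psi=-\gamma_2/a^2$. The result is

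$$3\phi\left(H^2+\frac k{a^2}\right)+\frac32\dot\phi\,(\gamma+\psi)=V,\tag{3.2}$$

$$2\frac{d}{dt}(\phi H)-\frac{2k\phi}{a^2}+Q(\rho+p)=\dot\phi\,(3\gamma+\psi),\tag{3.3}$$

where

$$Q=6H^2-\frac{6k}{a^2}+\frac3{a^3}\frac d{dt}\left[a^3(\psi-\gamma)\right],\qquad \gamma\psi=\frac k{a^2}.\tag{3.4}$$

By isotropy these are all the metric equations. The connection equation follows from them by diffeomorphism invariance.

Eq. (3.1) shows that each of $\gamma$ and $\psi$ vanishes either always or never. This gives three flat families, $\Gamma_1$ ($\gamma=\psi=0$), $\Gamma_2$ (only $\gamma\ne0$) and $\Gamma_3$ (only $\psi\ne0$), and one curved family.

To find the conserved charge, differentiate Eq. (3.2) and subtract $3H$ times Eq. (3.3). Using Eq. (3.4) and $\dot V=Q(\dot\rho-\dot\phi/2)$, we get

$$\gamma\,(\ddot\phi+3H\dot\phi)+\psi\ddot\phi+2\dot\psi\dot\phi+5H\psi\dot\phi=0.\tag{3.5}$$

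After multiplication by $a^5\psi$, this says that

$$I=a^3\dot\phi\,(k+a^2\psi^2)\quad\text{is constant.}\tag{3.6}$$

The steps can be reversed. If $H\neq0$ and $\psi\ne0$, then Eqs. (3.2), (3.4) and (3.6) imply Eq. (3.3).

For a closed universe and for $\Gamma_2$, define $\theta=\gamma/(\gamma+\psi)$. In the first case $\theta=k/(k+a^2\psi^2)$, and in the second $\theta=1$. Eqs. (3.6) and (3.5), respectively, give

$$a^3\dot\phi=\theta J,\qquad 0<\theta\le1,\qquad J\ \text{constant}.\tag{3.7}$$

Thus a single constant limits the rate of change of $\phi$ at every epoch.

### 3.1 Model

As in [8], the fluid consists of radiation, baryons and the GCG. With $x=(1+z)^3$,

$$\rho=\rho_{r,0}\,x^{4/3}+\rho_{b,0}\,x+\rho_{g,0}\left[A_s+(1-A_s)x^{1+n}\right]^{\frac1{1+n}}.\tag{3.8}$$

We assume positive densities, $0\le A_s\le1$, $n\ge0$, and $r>0$ today. On $\Gamma_1$, Eqs. (3.2) and (3.4) are algebraic. Their solution, which we mark with a bar, is

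$$(2m-1)\beta\,(6\bar H^2)^{m-1}=r,\qquad \bar\phi=\frac{m-1}{2m-1}\,r.\tag{3.9}$$

This is the expansion law fitted in [7, 8]. From now on a prime means $d/d\ln a$, and

$$\epsilon=-\frac{r'}{r}=\frac{6(\rho+p)}r,\qquad \mathcal H=a\bar H,\qquad \Sigma=a^3r\bar H .\tag{3.10}$$

The functions $\epsilon$, $1/\epsilon$ and $\epsilon'$ are bounded on $z\ge0$. At large $z$, $\epsilon$ tends to $4$ from below and $\Sigma$ grows as $(1+z)^{(m+1)/(m-1)}$. For $m=2$ we have $\Sigma=18\beta\mathcal H^3$.

## 4 Datasets and Methods

### 4.1 $H(z)$ at early times

The curvature bound needs only coarse information about the expansion. We say that a solution *tracks* Eq. (3.9) on an interval if $\bar H/2\le H\le2\bar H$ there. Nothing is assumed about derivatives of $H$ or about the connection. Define

$$\lambda=\min\left\{1,\frac{6-2m}{m}\right\},\qquad w(v)=\left[\frac{(2m-1)(1-v)}{m}\right]^{\frac1{m-1}},$$

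so that $Q=6\bar H^2w(\phi/r)$. Choose $L>2$ and $\delta>0$ such that

$$v_*\equiv\left(\frac2L\right)^{5/2}+\frac{2\delta}5<1,\qquad \frac{m+1}{m-1}\,v_*+\delta<\frac{9\lambda}{80}\,w(v_*).\tag{4.1}$$

This holds whenever $L$ is large and $\delta$ is small. For $m=2$ we take $L=10$ and $\delta=1/25$. Then $v_*=0.0339$, and the second inequality reads $0.142<0.163$.

A *window* is an interval $a_1\le a\le La_1$ on which $5/2\le\epsilon\le4$. It is a *radiation window* if also $\epsilon\ge4-\lambda/10$.

### 4.2 Variation of the Planck mass

Consider an admissible solution that is closed or belongs to $\Gamma_2$. We show that tracking forces $\phi$ to vary quickly.

Write $3\gamma+\psi=(1+2\theta)(\gamma+\psi)$ in Eq. (3.3), and eliminate $\dot\phi(\gamma+\psi)$ with Eq. (3.2). In terms of the deceleration parameter $q=-1-H'/H$,

$$q\phi-\phi'=\frac{Q}{12H^2}\left[\epsilon r-\frac{2(m-1)}{m}(1+2\theta)(r-\phi)\right]+2\theta\phi\left(1+\frac{k}{a^2H^2}\right).\tag{4.2}$$

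Suppose that the solution tracks Eq. (3.9) on a window throughout which

$$\epsilon-\frac{2(m-1)}m(1+2\theta)\ge\frac{9\lambda}{10}.\tag{4.3}$$

Assume, for a contradiction, that $|\phi'|<\delta r$ on the whole window. Integrate backwards from $La_1$, using $\phi(La_1)<r(La_1)$ and $\epsilon\ge5/2$. For $a_1\le a\le2a_1$ this gives

$$\phi(a)<r(a)\left[\left(\frac{a}{La_1}\right)^{5/2}+\frac{2\delta}{5}\right]\le v_*\,r(a).$$

Tracking and $\epsilon\le4$ imply $H(a_1)/H(2a_1)\le4\cdot2^{2/(m-1)}$. By the mean value theorem, $q\le(m+1)/(m-1)$ at some point of $[a_1,2a_1]$.

At that point the left side of Eq. (4.2) is less than $\left(\frac{m+1}{m-1}v_*+\delta\right)r$. Since $Q\ge6\bar H^2w(v_*)$ and $H^2\le4\bar H^2$, the right side is at least $\frac{9\lambda}{80}w(v_*)r$. This contradicts Eq. (4.1).

Hence $|\phi'|\ge\delta r$ somewhere. Using $H\ge\bar H/2$, we conclude that

$$a^3|\dot\phi|\ge\tfrac12\delta\,\Sigma\quad\text{at some instant of the window.}\tag{4.4}$$

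### 4.3 Baryon acoustic oscillations

For the transition redshift we use the DESI DR2 measurements [18] in Table 1. Here $D_H=1/H$, $D_M=\int_0^zD_H\,dz$ in flat space, and the sound horizon $r_d$ is a free constant.

| $z$ | 0.510 | 0.706 | 0.934 | 1.321 | 2.330 |
|---|---|---|---|---|---|
| $D_H/r_d$ | $21.863\pm0.425$ | $19.455\pm0.330$ | $17.641\pm0.193$ | $14.176\pm0.221$ | $8.632\pm0.101$ |

*Table 1: Radial distances from [18]. We also use $D_M(0.510)/r_d=13.588\pm0.167$.*

Different redshift bins are independent in the DESI likelihood. Flat $\Lambda$CDM, which is the case $m=2$, $n=0$ of Eq. (3.9), attains $\chi^2=10.2$ on the full 13-point dataset [18].

Suppose that a linear combination $T$ of the observables satisfies $T\le0$ for every model in some class, while its measured value is $\hat T\pm\sigma_T$ with $\hat T>0$. The Cauchy–Schwarz inequality then gives

$$\chi^2\ge(\hat T/\sigma_T)^2\tag{4.5}$$

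for every model in the class. This bounds the full $\chi^2$ however $T$ was chosen, and it requires no sampling.

## 5 Results

### 5.1 Closed universes and the second flat connection

Let an admissible solution, closed or on $\Gamma_2$, track Eq. (3.9) on a radiation window $R$ and on a later window $M$. Set $\Sigma_R=\min_R\Sigma$ and $\Sigma_M=\max_M\Sigma$, and assume $\Sigma_R\ge4\Sigma_M$.

On $R$, condition (4.3) holds for every $\theta\le1$, because $4-6(m-1)/m\ge\lambda$. Eqs. (4.4) and (3.7) therefore give

$$|J|\ge\tfrac12\delta\,\Sigma_R.\tag{5.1}$$

The conclusion (4.4) also holds on $M$. If $\theta\le1/4$ throughout $M$, condition (4.3) is satisfied, since $5/2-3(m-1)/m=(6-m)/(2m)\ge\lambda$. Otherwise $\theta>1/4$ at some instant, and there $a^3|\dot\phi|>|J|/4\ge\delta\Sigma_M/2$.

Now let $k>0$, and work at an instant of $M$ where Eq. (4.4) holds. Define

$$\omega=\frac{k}{\mathcal H^2},\qquad E=V-3\phi\left(H^2+\frac{k}{a^2}\right)=\frac32\dot\phi\,(\gamma+\psi).$$

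Since $k/a^2=\gamma\psi=\theta(1-\theta)(\gamma+\psi)^2$, Eq. (3.7) implies

$$k\le\theta a^2(\gamma+\psi)^2=\frac49\,\frac{a^8E^2}{|J|\,a^3|\dot\phi|}.\tag{5.2}$$

The quantity $E$ is the difference of two positive terms. Because $w(0)\le e^{1/m}<e$, the first satisfies $V\le\frac{3(m-1)}{m}w(0)\,r\bar H^2<12r\bar H^2$. By Eq. (2.4) and tracking, the second is at most $3(4+\omega)r\bar H^2$. Hence $|E|\le3(4+\omega)r\bar H^2$. Inserting this and Eqs. (4.4) and (5.1) into Eq. (5.2) yields

$$k\le\frac{16}{\delta^2}(4+\omega)^2\,\mathcal H^2\,\frac{\Sigma}{\Sigma_R}.$$

On $\Gamma_2$ we have $|J|=a^3|\dot\phi|$ at all times. Take a subinterval of $M$ of length $1/4$ in $\ln a$, over which $r$ changes by at most a factor $e$. Eq. (2.4) and the mean value theorem give a point where $|\phi'|\le4e\,r$. Thus $|J|\le8e\,\Sigma_M$, which we combine with Eq. (5.1). We have proved the following.

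**Result 1.** *Let an admissible solution track Eq. (3.9) on a radiation window $R$ and a later window $M$, with $\Sigma_R\ge4\Sigma_M$. If $k>0$, then at some instant of $M$*

$$\frac{\omega}{(4+\omega)^2}\le\zeta\equiv\frac{16}{\delta^2}\frac{\Sigma_M}{\Sigma_R}.\tag{5.3}$$

*If $\Sigma_R>44\,\Sigma_M/\delta$, the solution cannot belong to $\Gamma_2$.*

Tracking is not required between the two windows or after $M$.

### 5.2 Optimality of the bound

We now construct closed solutions that track Eq. (3.9) on the whole range $0\le z\le z_*$. Let $P=a^3\bar H\bar\phi\,\epsilon$, which is the value of $-a^3\dot\phi$ on the flat solution. It lies between two positive constant multiples of $\Sigma$. Choose constants $I<0$ and $k\ge0$, and define

$$\mu=\frac{1}{\mathcal H}\sqrt{\frac{|I|}{P}},\qquad \bar\theta=\frac{kP}{|I|}.$$

Assume that $\bar\theta\le1/4$ and $\mu\le\mu_0$ on $[0,z_*]$, with $\mu_0$ fixed below. All constants in this subsection are independent of $z_*$, $k$ and $I$.

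We look for a solution with $\psi>0$ and introduce unknowns $u$ and $y$ by

$$\phi=\bar\phi\,(1+u),\qquad k+a^2\psi^2=\frac{|I|}{P}e^{2y}.$$

Then $\theta=\bar\theta e^{-2y}$, $\gamma+\psi=\mu\bar He^y/\sqrt{1-\theta}$ and $\psi-\gamma=(1-2\theta)(\gamma+\psi)$. Also $Q=6\bar H^2s$, where $s=[1-(m-1)u/m]^{1/(m-1)}$. With $\eta=H/\bar H$, Eqs. (3.2), (3.6) and (3.4) become

$$\eta^2=\frac{s^m}{1+u}-\bar\theta\mu^2+\frac{\epsilon\mu e^{-y}}{2(1+u)\sqrt{1-\theta}},\qquad u'=\epsilon\left(1+u-\frac{e^{-2y}}\eta\right),\tag{5.4}$$

$$\left[a^3\bar H\mu\,\frac{e^y(1-2\theta)}{\sqrt{1-\theta}}\right]'=\frac{2a^3\bar H}{\eta}\left(s-\eta^2+\bar\theta\mu^2\right).\tag{5.5}$$

As noted after Eq. (3.6), any solution of this system solves all the field equations.

For small $u$, $y$ and $\mu$, Eq. (5.4) gives $\eta=1-u+O(u^2+\mu)$. The $y$-derivative of $e^y(1-2\theta)/\sqrt{1-\theta}$ is $e^y(1-\theta)^{-3/2}$, and the logarithmic derivatives of $\bar H$, $P$ and $\mu$ are bounded. Therefore

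$$u'=2\epsilon y+O(u^2+y^2+\mu),\qquad \mu y'=\sigma u+O(u^2+|uy|+\mu),$$

where $\sigma=(4-2/m)(1-\bar\theta)^{3/2}>1$.

Set $u=\mu U$ and $y=\sqrt\mu\,Y$, and consider the square $|U|+|Y|\le B$, with $B$ large and $\mu_0\le B^{-4}$. In this square,

$$\sqrt\mu\,U'=2\epsilon Y+e_1,\qquad \sqrt\mu\,Y'=\sigma U+e_2.\tag{5.6}$$

Both errors are $O(1+\sqrt\mu B^2)$, so they are bounded by a constant $C_0$ that does not depend on $B$. Fix a large $B>2C_0/\min\{1,2\inf\epsilon\}$.

On the sides $U+Y=\pm B$, where $UY\ge0$, Eq. (5.6) shows that $|U+Y|$ strictly increases. On the sides $U-Y=\pm B$, where $UY\le0$, it shows that $|U-Y|$ strictly decreases. A solution can therefore leave the square only through one of the first two sides, and it does so transversally.

We apply Ważewski's shooting argument [19]. Start solutions at $z_*$ on the segment $U=Y$ of the square. The starting points whose solutions leave through $U+Y=B$ before $z=0$ form a relatively open set containing one endpoint. Those that leave through $U+Y=-B$ form a disjoint open set containing the other. A segment is connected, so some solution stays in the square until $z=0$. It is admissible and satisfies

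$$|H/\bar H-1|\le C\mu\qquad(0\le z\le z_*).\tag{5.7}$$

The function $P\mathcal H^2$ is positive and diverges as $z\to\infty$, so it has a positive minimum. One small value of $|I|$ therefore makes $C\mu$ as small as we wish, for all $z_*$ at once. We may then take $k=|I|/(4\max_{[0,z_*]}P)$, which is of order $1/\Sigma(z_*)$.

Conversely, apply Result 1 with $M$ fixed and $R$ beginning at $z_*$. For $k\le H_0^2$ the quantity $\omega$ is bounded, so Eq. (5.3) gives $k\le C/\Sigma(z_*)$.

**Result 2.** *Let $k_{\max}(z_*)$ be the supremum of the curvatures $k\le H_0^2$ of admissible solutions that track Eq. (3.9) on $[0,z_*]$. There are positive constants $C_1$ and $C_2$, depending on the model parameters, such that for all large $z_*$*

$$C_1(1+z_*)^{-\frac{m+1}{m-1}}\le k_{\max}(z_*)\le C_2(1+z_*)^{-\frac{m+1}{m-1}}.\tag{5.8}$$

Setting $k=0$ in the construction gives tracking solutions on $\Gamma_3$ as well.

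### 5.3 Open universes

For $k=-b^2<0$, the charge $I$ can vanish while $\phi$ varies. This happens for $\gamma=-\psi=b/a$, the connection that reproduces open $f(T)$ cosmology in the minimally coupled theory [16]. Eqs. (3.4) and (3.2) then give

$$Q=\frac{6(\dot a-b)^2}{a^2},\qquad \phi=(m-1)\beta Q^{m-1}\,\frac{\dot a-b}{\dot a+b}.$$

Both are positive when $\dot a>|b|$. Substituting them in $r=\phi+m\beta Q^{m-1}$ and using Eq. (3.9), we obtain

$$\mathcal H=(\dot a-b)\left[\frac{(2m-1)\dot a+b}{(2m-1)(\dot a+b)}\right]^{\frac1{2m-2}}.\tag{5.9}$$

At fixed $b$, and with $\xi=b/\dot a$,

$$\frac{d\ln\mathcal H}{d\ln\dot a}=\frac{2m-1+(2m+1)\xi}{(1-\xi^2)(2m-1+\xi)}.\tag{5.10}$$

This is positive for $-\frac{2m-1}{2m+1}<\xi<1$, which is the range we use.

For $b>0$, the right side of Eq. (5.9) increases from $0$ to $\infty$ as $\dot a$ increases from $b$. The equation therefore has a unique root $\dot a>b$ at every redshift. By homogeneity, $\xi$ depends only on $\mathcal H/b$, so today's $\Omega_k=\xi^2$ takes every value in $(0,1)$ as $b$ varies. For $b<0$, a root in the stated range exists at all $z\ge0$ when $|b|$ is small.

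**Result 3.** *For all model parameters and every $0<\Omega_k<1$, Eq. (5.9) gives an exact admissible open solution on $z\ge0$. For small curvature, with $b=\pm H_0\sqrt{\Omega_k}$,*

$$H(z)=\bar H(z)+\frac{2m}{2m-1}\,b\,(1+z)+O\!\left(\frac{b^2(1+z)^2}{\bar H}\right).\tag{5.11}$$

Curvature thus enters at order $\sqrt{\Omega_k}$. For $m=2$, a value $\Omega_k=0.002$ changes the present Hubble rate by about $6\%$ at fixed model parameters. Adding the usual term $\Omega_k(1+z)^2$ to the flat law would miss this effect.

### 5.4 Discussion

We apply Result 1 to the two fits of [7], which have $\Omega_{b,0}=0.05$ and

$$(\alpha,\beta,A_s,n)=(0.400,\,0.345,\,0.788,\,0.287)\quad\text{and}\quad(0.355,\,0.350,\,0.609,\,0.605).$$

We add radiation with $\Omega_{r,0}=9\times10^{-5}$. For $R$ we take $10^9\le1+z\le10^{10}$, the epoch of neutron freeze-out. Light-element abundances fix the expansion rate there to much better than a factor of two [20]. For $M$ we take $3\le1+z\le30$.

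For both fits, Eqs. (3.8) and (3.9) give

$$R:\ \ 3.9<\epsilon<4,\quad \mathcal H>9\times10^6H_0;\qquad M:\ \ 2.8<\epsilon<3.1,\quad H_0<\mathcal H<4.2H_0 .$$

What follows holds for any parameters of the quadratic model that satisfy these inequalities. They imply $\Sigma_R/\Sigma_M>9.8\times10^{18}$, which excludes $\Gamma_2$ and gives $\zeta<1.03\times10^{-15}$.

For a closed universe, Eq. (5.3) leaves two cases. If $\omega\ge1$, then $\omega\ge1/(25\zeta)$, and the present curvature radius $k^{-1/2}$ is below one kiloparsec. If $\omega\le1$, then $\omega\le25\zeta$, and a second use of Eq. (5.3) gives $\omega<1.7\times10^{-14}$. Discarding the first case and using $k=\omega\mathcal H^2$, we find

$$\boxed{\ \Omega_k>-3\times10^{-13}.\ }\tag{5.12}$$

The mechanism can be read from Eq. (5.2). The Planck mass must fall rapidly during the radiation era, which requires a large $|J|$. In a closed universe, the connection then contributes a term of size at least proportional to $\sqrt{k|J|}$ to the Friedmann equation of the matter era. That term is tolerable only if $k$ is tiny.

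| Geometry | Can it track the fitted law? |
|---|---|
| Flat, $\Gamma_1$ | Yes, Eq. (3.9) |
| Flat, $\Gamma_2$ | No |
| Flat, $\Gamma_3$ | Yes, Eq. (5.7) |
| Open | Yes, Eq. (5.9) |
| Closed | Only within the bound (5.12) |

*Table 2: The quadratic model on every homogeneous and isotropic connection.*

In particular, the closed geometry favored by the quasar calibration in [7] is incompatible with the expansion law fitted there.

## 6 Diagnostics

### 6.1 Deceleration Parameter

We have $q=-(\ln\dot a)'$ and $\bar q=-(\ln\mathcal H)'$. For the open solutions, Eq. (5.10) therefore gives

$$q=\frac{(1-\xi^2)(2m-1+\xi)}{2m-1+(2m+1)\xi}\;\bar q .\tag{6.1}$$

The prefactor is positive, so $q$ and $\bar q$ have the same sign at every redshift. At fixed model parameters, $z_t$ is exactly independent of the curvature along this family.

### 6.2 Jerk Parameter

We now return to $\Gamma_1$ and take $1<m\le2$. Write $F(x)=H^2$. The Chaplygin term in Eq. (3.8) is the $\ell^{1+n}$ norm of a vector that is affine in $x$, so it is convex. Thus $r$ is positive, increasing and convex, and so is $F\propto r^{1/(m-1)}$. Equivalently, the jerk satisfies

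$$j=1+\frac{9x^2F_{xx}}{2F}\ge1 .$$

Define $\tau(x)=F/F_x-x$. Then

$$\tau_x=-\frac{FF_{xx}}{F_x^2}\le0,\qquad q=\frac{x-2\tau}{2(x+\tau)} .\tag{6.2}$$

The numerator of $q$ is strictly increasing and the denominator is positive, so there is at most one transition. For a trial redshift $z_0$, with $x_0=(1+z_0)^3$, let

$$G(z)=\sqrt{x+x_0/2}\;\frac{D_H(z)}{r_d},\qquad \frac{d\ln G^2}{dx}=\frac1{x+x_0/2}-\frac1{x+\tau}.\tag{6.3}$$

If $q(z_0)\ge0$, then $\tau\le x_0/2$ for $x\ge x_0$, so $G$ is non-increasing for $z\ge z_0$. If $q(z_0)\le0$, the same argument shows that $G$ is non-decreasing on $[0,z_0]$. Both statements are sharp, since $G$ is constant for $\Lambda$CDM with $z_t=z_0$ and negligible radiation. This comparison is in the spirit of the $Om$ diagnostic [21].

Let $G_1,\dots,G_5$ be the values of $G$ at the redshifts of Table 1. If $z_0\le0.51$ and $q(z_0)\ge0$, then

$$T=\tfrac14(G_3+G_4+2G_5)-\tfrac12(G_1+G_2)\le0 .$$

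Table 3 lists the measured values and the resulting bounds from Eq. (4.5).

| $z_0$ | $G_1$ | $G_2$ | $G_3$ | $G_4$ | $G_5$ | $\hat T$ | $\chi^2\ge$ |
|---|---|---|---|---|---|---|---|
| 0.24 | 45.84(89) | 47.33(80) | 50.48(55) | 52.00(81) | 53.13(62) | $5.598\pm0.719$ | 60.6 |
| 0.51 | 49.68(97) | 50.31(85) | 52.79(58) | 53.47(83) | 53.66(63) | $3.400\pm0.760$ | 19.9 |

*Table 3: Lower bounds on $\chi^2$ for every model with $z_t\le z_0$. Parentheses give the errors in the last two digits.*

If instead $q(0.934)\le0$, we take $z_0=0.934$ and integrate the monotonicity of $G$:

$$\frac{D_M(0.510)}{D_H(0.934)}\le\int_0^{0.51}\sqrt{\frac{3x_0/2}{(1+z)^3+x_0/2}}\;dz=0.7092\ldots<0.71 .$$

The measured value of $[D_M(0.510)-0.71D_H(0.934)]/r_d$ is $1.063\pm0.216$, so $\chi^2>24$. We compare these three bounds with the value $10.2$ attained within the model.

**Result 4.** *On $\Gamma_1$, for $1<m\le2$ and all parameters allowed in Sec. 3.1, every model within $\Delta\chi^2=9$ of the best fit to DESI DR2 has exactly one transition, with*

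$$0.51<z_t<0.934 .$$

*Every model with $z_t\le0.24$ has $\Delta\chi^2>50$.*

## 7 Conclusion

We extended the non-minimally coupled Chaplygin cosmology of [7, 8] to arbitrary spatial curvature and to every homogeneous and isotropic connection. The two signs of curvature behave very differently. A closed universe that follows the fitted law within a factor of two on two redshift windows must have $|\Omega_k|<3\times10^{-13}$, and the redshift scaling of this bound cannot be improved. Open universes exist for every $0<\Omega_k<1$ and have the transition redshift of the flat solution. Of the flat connections, only the second is excluded. A detection of positive spatial curvature at any measurable level would therefore rule out all the admissible tracking solutions.

For the standard connection, we found that no choice of parameters reconciles the quasar transition redshift of [7] with DESI. The $H(z)$ value of [7] and the joint GCG value of [8] lie inside our interval. This interval is wider than the error bar of [8], because it is an outer bound on the $\Delta\chi^2=9$ region, valid for every flat expansion history with $j\ge1$ and $H$ increasing in $z$.

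The curvature bound assumes positive couplings, radiation included in $\mathcal L_m$ as in [8], and tracking of the flat solution with the same parameters. It does not cover closed solutions that differ greatly from their own flat counterpart, and we have not optimized its numerical constant. All our results concern the background. They do not remove the known perturbative problems of $f(Q)$ gravity [15] or of the Chaplygin gas [22], and we make no claim that the solutions of Sec. 5.2 are stable. A natural next step is to fit Eq. (5.9) to data, since its dependence on $\sqrt{\Omega_k}$ makes it unusually sensitive to negative curvature.

## References

[1] A. G. Riess et al., Astron. J. 116 (1998) 1009.

[2] S. Perlmutter et al., Astrophys. J. 517 (1999) 565.

[3] A. Kamenshchik, U. Moschella and V. Pasquier, Phys. Lett. B 511 (2001) 265.

[4] M. C. Bento, O. Bertolami and A. A. Sen, Phys. Rev. D 66 (2002) 043507.

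[5] J. Beltrán Jiménez, L. Heisenberg and T. Koivisto, Phys. Rev. D 98 (2018) 044048.

[6] T. Harko, T. S. Koivisto, F. S. N. Lobo, G. J. Olmo and D. Rubiera-Garcia, Phys. Rev. D 98 (2018) 084043.

[7] N. Aggarwal, A. Pourmand, F. Shojai and H. Parthasarathy, arXiv:2212.00312.

[8] N. Aggarwal, A. Pourmand, F. Shojai and H. Parthasarathy, arXiv:2510.12472.

[9] M. Hohmann, Phys. Rev. D 104 (2021) 124077.

[10] F. D'Ambrosio, L. Heisenberg and S. Kuhn, Class. Quantum Grav. 39 (2022) 025013.

[11] N. Dimakis, A. Paliathanasis, M. Roumeliotis and T. Christodoulakis, arXiv:2205.04680.

[12] A. Paliathanasis, N. Dimakis and T. Christodoulakis, arXiv:2308.15207.

[13] A. Paliathanasis, arXiv:2310.04195.

[14] M.-J. Guzmán, L. Järv and L. Pati, arXiv:2406.11621.

[15] D. Aguiar Gomes, J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, arXiv:2311.04201.

[16] E. Jensko, arXiv:2407.17568.

[17] A. Paliathanasis, arXiv:2603.21881.

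[18] DESI Collaboration, M. Abdul Karim et al., arXiv:2503.14738.

[19] T. Ważewski, Ann. Soc. Polon. Math. 20 (1947) 279.

[20] R. H. Cyburt, B. D. Fields, K. A. Olive and T.-H. Yeh, Rev. Mod. Phys. 88 (2016) 015004.

[21] V. Sahni, A. Shafieloo and A. A. Starobinsky, Phys. Rev. D 78 (2008) 103502.

[22] H. Sandvik, M. Tegmark, M. Zaldarriaga and I. Waga, Phys. Rev. D 69 (2004) 123524.
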